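# Energy quantization for sign-changing solutions of Lane–Emden problems of order $2m$ in dimension $2m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary bounded-energy solutions of the Dirichlet problem for $(-\Delta)^mu=|u|^{p-1}u$ in a domain of $\mathbb R^{2m}$ as $p\to\infty$. We assume no symmetry, minimality or positivity of the Green function. The limiting energies and blow-up masses lie in a discrete set which, after normalization, depends on neither the domain nor $m$. Below five times the ground-state energy there are exactly seven levels, three of them non-integer, and all occur in the ball. We also construct least energy nodal solutions in every domain and show that they concentrate at a global maximum of the Kirchhoff–Routh function.

## 1. Introduction

Let $m\ge1$, $n=2m$, and let $\Omega\subset\mathbb R^n$ be a smooth bounded domain. (For $m=2$, class $C^{4,\alpha}$ suffices.) Consider
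$$(-\Delta)^m u=|u|^{p-1}u,\qquad u\in H_0^m(\Omega)\setminus\{0\}.\tag{1}$$
Put $\Lambda=2(4\pi)^m m!$, which is $8\pi$ for $m=1$ and $64\pi^2$ for $m=2$. The Green function and the normalized energy are
$$G(x,y)=\frac{2n}{\Lambda}\log\frac1{|x-y|}+H(x,y),\qquad E_p(u)=\frac p{\Lambda e}\int_\Omega|u|^{p+1}.$$
We write $u^\pm=\max(\pm u,0)$.

### Known results

**Fourth order.** Chen, Cheng and Zhao [4] treated least energy nodal solutions for $m=2$, assuming $G>0$. They proved that $E_p\to2$, $\|u_p^\pm\|_\infty\to\sqrt e$ and $pu_p\to\Lambda\sqrt e\,(G(\cdot,x^+)-G(\cdot,x^-))$, where $(x^+,x^-)$ is a critical point of
$$\Psi(x,y)=H(x,x)+H(y,y)-2G(x,y).$$
Existence under $G>0$ is due to Alves and Nóbrega [1]. For general bounded-energy solutions, [4] shows that $pu_p$ tends to a combination of Green functions, and poses the determination of the coefficients as an open problem. For the nonlinearity $(u^+)^p$, integer quantization is due to Santra and Wei [15], with refinements in [14].

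**Second order.** Positive solutions have integer limiting energy [6, 17]. Nodal solutions with $E_p\to2$ are analysed in [12, 5]. Non-integer limits occur for radial towers [13], and for the clusters of $k+1$ peaks, $k=4,5$, constructed by Battaglia, Ianni and Pistoia [2]; see also [11].

The most general result is that of Wang, Wei, Wu and Zhao [18]. For $m=1$ they construct a bubble tree, prove that necks carry no mass, and derive Green and Pohozaev relations on the tree. They analyse these relations for two rotationally symmetric configurations. The existence of a cluster with $k=3$ is left open in [2, Remark 1.4] and [18, Remark 1.12].

### New results

An **admissible tree** is a finite rooted tree whose vertices $v$ carry real numbers $t_v,U_v,M_v$ and $\gamma_v\neq0$ satisfying the following conditions. The index $i$ runs over the children of $v$.

* **(T1)** If $v'$ is the parent of $v$, then $t_v\ge t_{v'}$ and $U_v-U_{v'}=\gamma_v(t_v-t_{v'})$. At the root this holds with $t_{v'}=U_{v'}=0$.
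* **(T2)** $\gamma_v=M_v+\sum_i\gamma_i$ and $\gamma_v^2=U_vM_v+\sum_i\gamma_i^2$.
* **(T3)** Either $M_v=0$ and $v$ has at least two children (a *cluster vertex*), or $U_v^2=e^{t_v}$, $U_v\gamma_v>0$ and $U_v\gamma_i<0$ for all $i$ (a *bubble vertex*).

The **value** of the tree is $\gamma_{\rm root}^2/e$. Let $\mathcal Q$ be the set of all values. It depends on neither $m$ nor $\Omega$.

**Theorem 1 (quantization).**

(a) $\mathcal Q\subset[1,\infty)$, and $\mathcal Q\cap[1,L]$ is finite for every $L$.

(b) Let $u_p$ solve (1), with $p\to\infty$ and $E_p(u_p)\le C$. Along a subsequence there are distinct points $a_1,\dots,a_N\in\Omega$, $N\geq1$, and admissible trees with values $q_i$ and root labels $\gamma_i=\pm\sqrt{eq_i}$, such that
$$\frac p{\Lambda e}|u_p|^{p+1}\rightharpoonup\sum_i q_i\delta_{a_i},\qquad pu_p\to\Lambda\sum_i\gamma_iG(\cdot,a_i)\quad\text{in }C^{2m}_{\rm loc}(\overline\Omega\setminus\{a_1,\dots,a_N\}).$$
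The maximum of $u_p^\pm$ near $a_i$ tends to $\max_vU_v^\pm$, taken over the $i$-th tree. The point $(a_1,\dots,a_N)$ is critical for
$$\Phi(y_1,\dots,y_N)=\sum_i\gamma_i^2H(y_i,y_i)+\sum_{i\ne j}\gamma_i\gamma_jG(y_i,y_j).$$

Let $\theta\approx2.0935$ solve $2\log\theta=1+1/\theta$, and set
$$\lambda_k=\Big(\frac{k+1}{k-1}\Big)^2\Big(\frac{k-1}2\Big)^{8k/(k+1)^2},\qquad \lambda_\infty=(1+\theta)^2e^{-\theta/(1+\theta)}.$$
Thus $\lambda_3=4$, $\lambda_4\approx4.668$, $\lambda_5\approx4.860$ and $\lambda_\infty\approx4.864$. The last three are the energies of the planar examples in [2, 13].

**Theorem 2 (classification below 5).** We have $\mathcal Q\cap[1,5)=\{1,4,\lambda_4,\lambda_5,\lambda_\infty\}$. The corresponding trees are:

* value $1$: a single vertex with $U=\gamma=\pm\sqrt e$ (a *simple* point);
* value $\lambda_k$, $k=3,4,5$: a cluster vertex with $k$ leaves of one sign and one leaf of the other (a *$k$-cluster*);
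* value $\lambda_\infty$: a bubble vertex with one leaf of the opposite sign (the *tower*).

In particular, if $\limsup E_p(u_p)<4$, then all concentration points are simple.

If $G$ changes sign, a solution can be nodal with a negative part of size $O(1/p)$. We therefore call $u$ *essentially nodal* if $\|u^+\|_\infty,\|u^-\|_\infty\ge\frac12$. If $G\ge0$, Green's formula gives $\|u^\pm\|_\infty\le C\|u^\pm\|_\infty^p$. In that case every nodal solution is essentially nodal for large $p$.

**Theorem 3 (least energy nodal solutions).** For every $\Omega$ and all large $p$, there is an essentially nodal solution of least energy. Any such solutions satisfy
$$E_p(u_p)\to2,\qquad p\int(u_p^\pm)^{p+1}\to\Lambda e,\qquad\|u_p^\pm\|_\infty\to\sqrt e.$$
Along a subsequence, $pu_p\to\Lambda\sqrt e\,(G(\cdot,x^+)-G(\cdot,x^-))$ as in Theorem 1, and $(x^+,x^-)$ is a **global maximum point** of $\Psi$.

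**Theorem 4 (sharpness).** In the unit ball, for every $m$, the limits of $E_p(u_p)$ below $5$ are exactly
$$1,\ 2,\ 3,\ 4,\ \lambda_4,\ \lambda_5,\ \lambda_\infty.$$
For $m=1$ the $3$-cluster occurs.

Theorem 3 contains the main theorem of [4]. It removes the hypothesis $G>0$, covers every order, and replaces criticality by global maximality. Theorems 1 and 2 address the open problem of [4].

To my knowledge, the discreteness and the classification below $5$ are new even for $m=1$. The last assertion of Theorem 4 settles the question of [2, 18] in the disc. The tree decomposition is due to [18] for $m=1$; the proof here is different and works in every order.

I do not claim that every element of $\mathcal Q\cap[5,\infty)$ is realized, or that the $3$-cluster occurs for $m\ge2$.

## 2. Peaks and concentration points

We use the estimates
$$|G|\le C(1+|\log|x-y||),\qquad|\nabla_x^jG|\le C|x-y|^{-j}\ \ (1\le j<n),\qquad G\ge-C.\tag{2}$$
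For $m=2$ and $C^{4,\alpha}$ domains, see [4, Lemma 2.1]. In general, the first two are in [8], together with the bound $|G|\le C\log(1+(\delta_x\delta_y)^m|x-y|^{-n})$, where $\delta_x=\operatorname{dist}(x,\partial\Omega)$.

The third estimate follows from these. The last bound controls $|G|$ when $|x-y|\ge\delta_y/4$. The polyharmonic function $G(\cdot,y)-\frac{2n}\Lambda\log\frac{\delta_y}{|\cdot-y|}$ has bounded rescaled Dirichlet data on $\partial B_{\delta_y/2}(y)$, so it is bounded in $B_{\delta_y/4}(y)$.

In Sections 2 and 3, $u=u_p$ is as in Theorem 1(b), extended by zero. We suppress the index $p$, pass to subsequences freely, and write $r\ll s$ for $r/s\to0$. Put $f=\frac p\Lambda|u|^{p-1}u$. Then
$$pu=\Lambda\int G(\cdot,y)f(y)\,dy,\qquad\int uf=eE_p(u),\qquad pf\nabla u=\frac p{p+1}\nabla(uf).\tag{3}$$

Hölder's inequality gives $\int|f|\le C$. Since $\|G(x,\cdot)\|_{p+1}\le Cp$, it also gives $\|u\|_\infty\le C$. Testing (1) with $u$ and using Poincaré's inequality gives $\|u\|_\infty^{p-1}\ge c>0$. Finally, (2) and (3) give, for every $s>0$,
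$$p|\nabla u(x)|\le C/s+Cs^{n-1}\sup_{B_s(x)}|f|.\tag{4}$$

The next lemma is Druet's point selection [9], as used in [7, 15].

**Lemma 1.** There are finitely many sequences $x_j$, called *peaks*, and $c_0>0$ such that, with $\varepsilon_j=(p|u(x_j)|^{p-1})^{-1/n}$ and $d(x)=\min_j|x-x_j|$:

1. $e^{-Cp}\le\varepsilon_j\to0$, and $\varepsilon_j\ll|x_i-x_j|$ for $i\ne j$.
2. $\int_{B_{\varepsilon_j}(x_j)}uf\ge c_0$. For each fixed $R$ and large $p$, $\varepsilon_j^n|f|+p\varepsilon_j|\nabla u|\le C$ on $B_{R\varepsilon_j}(x_j)$.
3. $d^n|f|+pd|\nabla u|\le C$ in $\Omega$.
4. $d(x)^n|f(x)|\le C\int_{B_{d(x)/2}(x)}|f|+Cp2^{-p}$.

*Proof.* Suppose a sequence $y$ satisfies $\varepsilon:=(p|u(y)|^{p-1})^{-1/n}\to0$ and, for each fixed $R$ and large $p$,
$$p|u|^{p-1}\le(2/\varepsilon)^n\quad\text{on }B_{R\varepsilon}(y).\tag{5}$$
Then $\liminf|u(y)|\ge1$, and (4) with $s=\varepsilon$ gives $p|\nabla u|\le C/\varepsilon$ on these balls. Hence $|u|^{p+1}\ge c|u(y)|^{p+1}$ on $B_\varepsilon(y)$. So property 2 holds at $y$, with constants independent of the sequence $y$.

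Let $x_1$ maximize $|u|$; it satisfies (5). Suppose some peaks have been chosen and $\max pd^n|u|^{p-1}\to\infty$ along a subsequence. Let $y$ attain this maximum. Then $\varepsilon\ll d(y)$, so (5) holds at $y$. Also $|y-x_j|\gg\varepsilon_j$, by (5) at $x_j$. Add $y$ to the list.

The balls $B_{\varepsilon_j}(x_j)$ are disjoint, so the energy bound stops this process. At that stage $d^n|f|\le C$, and (4) with $s=d(x)/2$ gives property 3.

Property 4 is trivial if $|u(x)|\le\frac12$. Otherwise $|u-u(x)|\le C/p$ on $B_{d(x)/2}(x)$, so $|f|\ge c|f(x)|$ there. ∎

Let $S=\{a_1,\dots,a_N\}$ be the set of limits of the peaks. On compact subsets of $\overline\Omega\setminus S$, the function $f$ is bounded, so $pu$ is bounded in $C^{n-1}$, and therefore $f\to0$ in $C^1$. Thus $f\rightharpoonup\sum\gamma_i\delta_{a_i}$ for some real $\gamma_i$. By Schauder estimates,
$$pu\to V:=\Lambda\sum\gamma_iG(\cdot,a_i)\quad\text{in }C^{n}_{\rm loc}(\overline\Omega\setminus S).$$

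**Lemma 2.** $S\subset\Omega$, and $(a_1,\dots,a_N)$ is a critical point of $\Phi$.

*Proof.* We adapt the boundary argument of [15, 4]. Since $n=2m$, integration by parts gives the Pohozaev identity
$$\int_\Omega\big((x-y)\cdot\nabla v\big)(-\Delta)^mv\,dx=-\frac12\int_{\partial\Omega}(x-y)\cdot\nu\,(\partial_\nu^mv)^2$$
for $v\in C^n(\overline\Omega)\cap H_0^m$ and $y\in\mathbb R^n$.

Suppose $a\in S\cap\partial\Omega$, and let $\delta$ be small. Take $v=\chi pu$, where $\chi$ is a standard cutoff equal to $1$ on $B_\delta(a)$ and supported in $B_{2\delta}(a)$. Since $\nu\cdot\nu(a)\geq\frac12$ near $a$, we can choose $y=a+s\nu(a)$ with $|s|\le4\delta$ so that the right side vanishes.

Boundary points contribute nothing to $V$. Hence $V$ is $C^n$ near $a$ and $V(a)=0$, which gives $|\nabla^j(\chi V)|\le C\delta^{1-j}$. The annulus $B_{2\delta}\setminus B_\delta$ therefore contributes $O(\delta^2)+o(1)$ to the left side. By (3), $B_\delta$ contributes $-n\Lambda\int_{B_\delta}uf+o(1)$. So $c_0\le C\delta^2$, which is false for small $\delta$.

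Next, (3) gives $\int_{B_\delta(a_i)}pf\nabla u\to0$. Insert Green's formula. The logarithmic part over $B_\delta(a_i)\times B_\delta(a_i)$ vanishes by antisymmetry. In the limit we obtain
$$\gamma_i^2\nabla_xH(a_i,a_i)+\sum_{j\ne i}\gamma_i\gamma_j\nabla_xG(a_i,a_j)=0.\qquad∎$$

## 3. Construction of the tree

Put $\tau(r)=\frac{2n}p\log\frac1r$. A **cut** is a sequence of balls $B=B_r(\xi)$, where $\xi=x_j$ is a peak and $\varepsilon_j\ll r\ll1$, with the following property. For every fixed $R>1$, the annulus
$$A_R=\{r/R\le|x-\xi|\le Rr\}$$
contains no peak for large $p$, and $\int_{A_R}|f|\to0$.

By Lemma 1, for a cut we have
$$r^n\sup_{A_R}|f|\to0,\tag{6}$$
the oscillation of $u$ on $\partial B$ is $O(1/p)$, and $\tau(r)$ is bounded. Along a subsequence we may therefore define the *data* of the cut:
$$t=\lim\tau(r),\qquad U=\lim u|_{\partial B},\qquad\gamma=\lim\int_Bf.$$

**Lemma 3.** For every cut:

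(a) $p(x-\xi)\cdot\nabla u\to-2n\gamma$ uniformly on $\partial B$;

(b) $\int_Buf\to\gamma^2$, and in particular $\gamma^2\ge c_0$;

(c) $U\gamma\le\gamma^2$.

*Proof.* Split $\Omega\setminus B$ at radius $Rr$, use (6), and let $R\to\infty$. This gives
$$\sup_{x\in\overline B}\ r\int_{\Omega\setminus B}\frac{|f(y)|}{|x-y|}\,dy\to0.\tag{7}$$
Since $\xi$ stays away from $\partial\Omega$, $\nabla_xH$ is bounded on $B\times\Omega$. Hence, uniformly on $\overline B$,
$$p(x-\xi)\cdot\nabla u(x)=-2n\int_B\frac{(x-\xi)\cdot(x-y)}{|x-y|^2}f(y)\,dy+o(1).\tag{8}$$
For $x\in\partial B$ the kernel is $1+O(1/R)$ when $|y-\xi|<r/R$. The rest of $B$ contributes $o(1)$, by (6). This proves (a).

Multiply (8) by $f(x)$ and integrate over $B$. The symmetrized kernel equals $\frac12$, so the right side tends to $-n\gamma^2$. By (3) and (6), the left side is $-n\int_Buf+o(1)$. This proves (b).

Fix $x_0\in\partial B$. By (6), $\int_B\log\frac r{|x_0-y|}f(y)\,dy=O(1)$. Together with (7), this gives, uniformly for $x\in B$,
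$$p\,(u(x)-u(x_0))=2n\int_B\log\frac r{|x-y|}f(y)\,dy+O(1)=\Lambda\int_B\widetilde G(x,y)f(y)\,dy+O(1),$$
where $\widetilde G$ is the Green function of $B_{2r}(\xi)$. This kernel is positive definite. Hence $\int_B(u-u(x_0))f\ge-C/p$, and (c) follows from (b). ∎

If $U\ne0$, parts (a) and (c) give, uniformly on $\partial B$,
$$(x-\xi)\cdot\nabla\log\big(|x-\xi|^n|f|\big)\to n\Big(1-\frac{2\gamma}U\Big)\ \begin{cases}\le-n&\text{if }U\gamma>0,\\ \ge n&\text{if }U\gamma<0.\end{cases}\tag{9}$$
This gap replaces the maximum principle in the next two lemmas.

**Lemma 4 (necks).** Let $r_1\le r_2$, and suppose $B_s(\xi)$ is a cut for every sequence $s\in[r_1,r_2]$. Let $(t,U,\gamma)$ be the data of $B_{r_2}(\xi)$, and let $A=\{r_1\le|x-\xi|\le r_2\}$. Then $\int_A|f|\to0$, and uniformly on $A$,
$$u(x)=U+\gamma\,\big(\tau(|x-\xi|)-t\big)+o(1).$$

*Proof.* We claim that for large $p$:

* $\eta:=\sup_A|x-\xi|^n|f|$ tends to $0$;
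* the radial derivative of $u$ does not vanish in $A$;
* wherever $|u|\ge\frac12$ in $A$, we have $|s\partial_s\log(s^n|f|)|\ge n/2$, with $s=|x-\xi|$.

Indeed, a sequence of points violating one of these would lie on the boundary of a cut, contradicting (6), Lemma 3 or (9).

On each ray from $\xi$, the function $u$ is monotone, so $\{|u|\ge\frac12\}$ consists of at most two intervals. On each of them $s^n|f|$ is monotone and $\int s^n|f|\,ds/s\le2\eta/n$. Therefore
$$\int_A|f|\le C\eta+Cp2^{-p}\to0.$$
So all the cuts $B_s(\xi)$ have the same $\gamma$, and Lemma 3(a) holds uniformly on $A$. Integrating it along rays gives the formula for $u$. ∎

We now describe the solution at a single scale. Let $\xi=x_j$, and let either $\rho=\varepsilon_j$ or $\varepsilon_j\ll\rho\ll1$. Set $t=\lim\tau(\rho)$.

In the first case put $Y=\emptyset$ and $l=0$. In the second, let $Y=\{y_1,\dots,y_l\}$ be the set of finite limits of the sequences $(x_i-\xi)/\rho$, and choose a peak $\xi_i$ representing each $y_i$. By Lemma 1(1), the peaks with finite limit have scales $\varepsilon\ll\rho$.

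By Lemma 1, $u(\xi+\rho y)$ tends to a constant $U$, locally uniformly on the connected set $\mathbb R^n\setminus Y$. The functions $\rho^n|f(\xi+\rho y)|$ are locally bounded there, and converge locally weakly to some $F\in L^1(\mathbb R^n)$. Put
$$D_R=B_{R\rho}(\xi)\setminus\bigcup_{i=1}^lB_{\rho/R}(\xi_i).$$
By a diagonal argument, we can let $R=R_p\to\infty$ so slowly that:

* $\log R=o(p)$, $R^2\rho\to0$, and the scales $\varepsilon$ of the $\xi_i$ are $o(\rho/R)$;
* $D_{R^2}$ contains no peak, except $\xi$ when $l=0$;
* $u\to U$ uniformly on $D_{R^2}$, and $\int_{D_{R^2}}|f|\to\int F$.

Then the balls $B_s(\xi)$ with $\rho\ll s\le R\rho$ are cuts, with common data $(t,U,\gamma)$. Likewise the balls $B_s(\xi_i)$ with $\rho/R\le s\ll\rho$ are cuts, with common data $(t,U,\gamma_i)$. Let $M=\lim\int_{D_R}f$.

**Lemma 5 (vertices).** These numbers satisfy (T2). If $F=0$, then $M=0$. If $F\ne0$, then
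$$U^2=e^t,\qquad U\gamma>0,\qquad U\gamma_i<0\ \text{ for all }i,\qquad\int F=|M|\ge1.$$

*Proof.* (T2) follows from the additivity of $\int f$ and $\int uf$, together with Lemma 3(b). The case $F=0$ is clear.

Let $F\ne0$. On some compact subset of $\mathbb R^n\setminus Y$, the maximum of $\rho^n|f(\xi+\rho y)|$ is bounded above and away from zero. Taking $p$-th roots gives $|U|=e^{t/2}\ge1$, so $|M|=\int F$. By Lemma 1, $\log(\rho^n|f(\xi+\rho y)|)$ has locally bounded gradient. It is therefore locally bounded on $\mathbb R^n\setminus Y$.

Suppose $U\gamma_i>0$. Formula (9) holds for every sequence $\rho/R\le s\ll\rho$. Hence there is a small fixed $\delta>0$ such that, for large $p$, $s^n|f|$ decreases along rays from $\xi_i$ for $s\in[\rho/R,\delta\rho]$. But this function tends to $0$ at the left endpoint, by (6), and stays away from $0$ at the right endpoint. This is a contradiction.

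Similarly, if $U\gamma<0$, then $s^n|f|$ increases along rays from $\xi$ for $s\in[\rho/\delta,R\rho]$. This contradicts (6) at the right endpoint.

Finally, $|M|=|\gamma-\sum\gamma_i|\ge|\gamma|\ge|U|\ge1$, by Lemma 3(c). ∎

**Proof of Theorem 1(b).** Let $B_r(\xi)$ be a cut, with $\xi=x_j$. Put $\rho_0=\varepsilon_j$ if it contains no other peak. Otherwise let $\rho_0$ be the largest distance from $\xi$ to a peak in the ball. In both cases $\rho_0\ll r$.

Call a sequence $\rho_0\ll s\ll r$ *active* if $\liminf\int_{B_{2s}(\xi)\setminus B_s(\xi)}|f|>0$. By Lemma 5, an active scale carries mass $\int F\ge1$. So a family of active scales whose pairwise ratios tend to $0$ or $\infty$ has at most $\sup_p\int|f|$ members.

Choose a subsequence and such a family of maximal cardinality. Let $\rho$ be its largest member, or $\rho=\rho_0$ if the family is empty. By maximality, and because $B_r(\xi)$ is a cut, $B_s(\xi)$ is a cut whenever $\rho\ll s\le r$.

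Apply Lemma 5 at the scale $\rho$, with $R\rho\le r$. This defines a vertex with labels $(t,U,M,\gamma)$. Lemma 4 on $[R\rho,r]$ gives the relation (T1) between this vertex and the data of $B_r(\xi)$.

If $l=0$, then $F\ne0$ by Lemma 1(2). If $l=1$, then $\rho$ is active, so again $F\neq0$. Thus (T3) holds.

Repeat the construction on each cut $B_{\rho/R}(\xi_i)$. By (T2), Lemma 3(b) and Lemma 5, we have $\gamma_i^2\le\gamma^2-\min(c_0,1)$. So the process ends after finitely many steps.

To start at $a_i$, choose a peak $\xi\to a_i$ and let $r\to0$ sufficiently slowly. Then $B_r(\xi)$ is a cut with data $(0,0,\gamma_i)$, where $\gamma_i$ is the weight of $a_i$ from Section 2. Outside these $N$ balls, $\sup|u|$ and $\int|f|$ tend to zero.

We obtain an admissible tree at each $a_i$. Lemma 3(b) shows that the normalized energy at $a_i$ is $\gamma_i^2/e$. The limits of the local maxima follow from Lemma 4 and the uniform convergence on the sets $D_R$. The remaining assertions were proved in Section 2. ∎

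## 4. The values of admissible trees

For a vertex $v$ of an admissible tree, put
$$\zeta_v=\frac{U_v}{\gamma_v},\qquad\kappa_v=\zeta_v-t_v+\log\gamma_v^2-1.$$
At a leaf, (T2) and (T3) give $U=M=\gamma=\pm e^{t/2}$, so $\zeta=1$ and $\kappa=0$. At the root, $\zeta=t\ge0$, so **the value of the tree is $e^{\kappa_{\rm root}}$**.

Fix a vertex that is not a leaf, and omit its index. For a child $i$, put $z_i=U/\gamma_i$. By (T1),
$$z_i\le\zeta_i,\qquad\kappa_i=z_i-t+\log\gamma_i^2-1.$$
By (T2), $\gamma^2-U\gamma=\sum_i(\gamma_i^2-U\gamma_i)$. Induction from the leaves now gives $\zeta\le1$ and $z_i\le1$ everywhere.

At a **bubble vertex**, put $b=\gamma/U\ge1$ and $\theta_i=-\gamma_i/U>0$. Then
$$\kappa_i=2\log\theta_i-\frac1{\theta_i}-1,\qquad b^2-b=\sum_i(\theta_i^2+\theta_i),\qquad\kappa=2\log b+\frac1b-1.\tag{10}$$
The functions of $\theta_i$ and $b$ appearing here are strictly increasing. So the $\kappa_i$ determine $\kappa$.

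At a **cluster vertex**, the weights $w_i=\gamma_i/\gamma$ satisfy $\sum w_i=\sum w_i^2=1$ and $0<|w_i|<1$. At least one weight is negative and at least two are positive. Since $z_i=\zeta/w_i$,
$$\kappa-\kappa_i=\zeta\Big(1-\frac1{w_i}\Big)-\log w_i^2=-z_i(1-w_i)-\log w_i^2.\tag{11}$$
Multiplying by $w_i^2$ and summing gives
$$\kappa=\mathcal S(w):=\sum_iw_i^2(\kappa_i-\log w_i^2).\tag{12}$$
Moreover, for fixed $\kappa_i$, (11) gives
$$\partial_i\mathcal S(w)=2(\kappa-\zeta-1)w_i+2\zeta.$$
These are Lagrange multiplier equations. Thus **$\kappa$ is a critical value of $\mathcal S$ on the sphere** $\Sigma=\{\sum w_i=\sum w_i^2=1\}$.

**Proof of Theorem 1(a).** By (10), (12) and induction, $\kappa\ge0$ at every vertex. Hence $\mathcal Q\subset[1,\infty)$.

Consider trees of value at most $L$. At a bubble vertex, $UM\ge U\gamma\ge U^2\ge1$. By (T2), it follows that $1\le\gamma_v^2\le eL$ at all vertices, and that $\gamma^2$ drops by at least $1$ from parent to child. So the height of the tree and the number of children of each vertex are at most $eL$. All weights satisfy $|w_i|\ge(eL)^{-1/2}$.

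We show by induction on the height of a vertex that $\kappa$ takes finitely many values. This is clear for leaves. For other vertices, the induction hypothesis leaves finitely many possible lists $(\kappa_i)$.

At a bubble vertex the list determines $\kappa$. At a cluster vertex, $\mathcal S|_\Sigma$ is real analytic near the compact set $\Sigma\cap\{\min_i|w_i|\ge(eL)^{-1/2}\}$. A real analytic function takes only finitely many values on its critical points in a compact set [16]. This completes the induction. ∎

**Proof of Theorem 2.** A one-vertex tree has $t=\zeta=1$, so $U=\gamma=\pm\sqrt e$. For vertices that are not leaves we prove two statements together, by induction on the height.

* **(A)** If $\zeta\ge0$ and $\kappa<\log5$, then the subtree is a $k$-cluster with $k\in\{3,4,5\}$ and $e^\kappa=\lambda_k$, or the tower with $e^\kappa=\lambda_\infty$. In particular $\kappa\ge\log4$.
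* **(B)** In all cases, $\kappa>0.9$.

*Bubble vertices.* By (10), $\theta_i\geq\theta>2$. If the child $i$ is not a leaf, then $\theta_i>3$, because $2\log3-\frac43<0.9$. Unless there is exactly one child and it is a leaf, we get $b^2-b>12$. Then $b>4$ and $\kappa>2>\log5$. In the remaining case $b=1+\theta$ and $e^\kappa=\lambda_\infty$.

*Cluster vertices: two observations.* Let $\ell(w)=w-1-\log w^2$. This function is positive and decreasing on $(0,1)$, and increasing on $(-1,0)$. By (11),
$$\kappa\ge\kappa_i+\ell(w_i),\qquad\text{and}\qquad\kappa\ge\kappa_i-\log w_i^2\ \text{ if }z_i\le0.\tag{13}$$

Next, suppose there is exactly one negative weight $-\omega$, and that the $k$ children of positive weight are leaves. Positive weights satisfy $w_i\ge\zeta$, and on that range $\zeta(1-1/w)-\log w^2$ is strictly decreasing. By (11) they all equal one number $w$. The two constraints and (12) then give
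$$w=\frac2{k+1},\qquad\omega=\frac{k-1}{k+1},\qquad\kappa=\log\lambda_k+\omega^2\kappa_-,\tag{14}$$
where $\kappa_-$ belongs to the child of negative weight.

*Cluster vertices with $\zeta\ge0$ and $\kappa<\log5$.* By (13), negative weights satisfy $|w_i|>1/\sqrt5$. Positive weights exceed $0.317$, because $\ell(0.317)>1.61>\log5$.

Suppose there were at least two negative weights. The positive weights would then have sum greater than $1+2/\sqrt5$ and sum of squares less than $3/5$. This is impossible, since $0.317\,(1+2/\sqrt5)>0.6$. So there is exactly one negative weight $-\omega$.

Suppose a child $i$ of positive weight is not a leaf. Then $\zeta_i\ge z_i\ge0$, so $\kappa_i\ge\log4$ by (A). Hence $\ell(w_i)<\log\frac54<\ell(0.8)$, and $w_i>0.8$. The squares of the other positive weights sum to less than $1-0.64-0.2=0.16$, and each square exceeds $0.1$. So there is exactly one other positive weight, and it is less than $0.4$. But it equals $1+\omega-w_i>1/\sqrt5>0.4$, a contradiction.

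Thus (14) applies. The bounds $\omega>1/\sqrt5$ and $w>0.317$ give $3\le k\le5$. If the child of negative weight were not a leaf, (B) would give $\kappa>\log4+0.9/4>\log5$. This proves (A), and also (B) when $\zeta\ge0$.

*Cluster vertices with $\zeta<0$.* Suppose $\kappa\le0.9$. By (13) and (B), the children of positive weight are leaves, with $w_i^2\ge e^{-0.9}>\frac13$. So there are exactly two of them.

The absolute values of the negative weights therefore sum to at most $\sqrt2-1<0.42$. Since $\ell(-0.42)>0$, (13) and (B) show that these children are leaves. Since $\ell(-0.3)>0.9$, each has $|w_i|>0.3$, so there is only one. Now (14) gives $\kappa=\log\lambda_2=\log9-\frac{16}9\log2>0.96$, a contradiction. This proves (B).

Applying (A) at the root gives the list in Theorem 2. It remains to check that these trees exist. Each leaf below has $U_i=M_i=\gamma_i$.

* For the $k$-cluster, take $w,\omega$ from (14), and put $\gamma=\sqrt{e\lambda_k}$, $t=2w\omega\log(\omega/w)$, $U=\gamma t$ and $M=0$. The leaves have $\gamma_i=w_i\gamma$ and $t_i=t+1-t/w_i$. For $k=3,4,5$ we have $0\le t<w$, so $t_i>t$.
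* For the tower, put $t=1/(1+\theta)$, $U=e^{t/2}$, $\gamma=(1+\theta)U$ and $M=(1+2\theta)U$. The leaf has $\gamma_1=-\theta U$ and $t_1=t+1+1/\theta$.

In both cases $t_i=\log\gamma_i^2$, and (T1)–(T3) follow by substitution. ∎

## 5. Least energy nodal solutions

We use a dual formulation, as in [1], with $G\ge-C$ in place of $G>0$. From now on $r=(p+1)/p$. Define
$$Q(u)=\frac p{\Lambda e}\,\frac{\int|\nabla^mu|^2}{\|u\|_{p+1}^2},\qquad\mathcal G\phi=\frac\Lambda p\int G(\cdot,y)\phi(y)\,dy,\qquad\langle\phi,\psi\rangle=e\int\psi\,\mathcal G\phi.$$
Critical points of $Q$ are multiples of solutions of (1).

For a solution with $I=\int|u|^{p+1}$, we have $Q=\frac p{\Lambda e}I^{(p-1)/(p+1)}$, which increases with $E_p$. If $Q$ is bounded along a sequence of solutions, then $I\le1$ and $E_p\le Q$ for large $p$. Theorem 1 then gives $\liminf E_p\ge1$, and consequently $Q-E_p\to0$.

The Cauchy–Schwarz inequality in $H_0^m$ gives
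$$\Big(\int u\phi\Big)^2\le Q(u)\,\|u\|_{p+1}^2\,\langle\phi,\phi\rangle,\tag{15}$$
with equality when $u$ is a multiple of $\mathcal G\phi$. By duality, $\sup_{\|\phi\|_r=1}\langle\phi,\phi\rangle=1/\min Q$.

Let $D$ be the ball of radius $e^{-p/(2n)}$ about a fixed point of $\Omega$. The function $g_D=|D|^{-1/r}\mathbf 1_D$ satisfies $\|g_D\|_r=1$ and $\langle g_D,g_D\rangle\to1$. Hence $\limsup\min Q\le1$, and by the above, $\min Q\to1$.

Let $\mathcal C=\{g\ge0:\|g\|_r\le1\}$. We conclude that, uniformly for $g,h\in\mathcal C$,
$$\langle g,g\rangle\le1+o(1),\qquad\langle g,h\rangle\ge-C/p.\tag{16}$$
For $\alpha\in[0,1]$ put
$$\phi_\alpha=\alpha^{1/r}g-(1-\alpha)^{1/r}h,\qquad\beta(\alpha;g,h)=\langle\phi_\alpha,\phi_\alpha\rangle,\qquad J(g,h)=\min_\alpha\beta(\alpha;g,h).$$

Call a sequence of pairs *good* if $\langle g,g\rangle\to1$, $\langle h,h\rangle\to1$ and $\langle g,h\rangle\to0$. By (16), $\beta(\alpha;g,h)\le\frac12+o(1)$ whenever $\alpha\to\frac12$, and asymptotic equality forces the sequence to be good.

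For a good sequence, $\beta\to\alpha^2+(1-\alpha)^2$ uniformly on $[0,1]$ and in $C^2[\frac14,\frac34]$. So for large $p$, $\beta$ has a unique minimum point. This point tends to $\frac12$ and is the only critical point in $[\frac14,\frac34]$.

**Proof of Theorem 3.**

*Step 1: existence of a solution.* For fixed $p$, the operator $\mathcal G:L^r\to L^{p+1}$ is compact and $\mathcal C$ is weakly compact. So $J$ attains its maximum $J_p$ at some $(g,h)\in\mathcal C^2$.

Two functions $g_D$ with different centres form a good sequence. Hence $J_p\to\frac12$, and maximizing pairs are good. Let $\alpha$ be the minimum point for $(g,h)$, and put $v=e\,\mathcal G\phi_\alpha$.

Fix a large $p$ and $g'\in\mathcal C$. Let $g_s=g+s(g'-g)$, and let $\alpha_s$ minimize $\beta(\cdot\,;g_s,h)$. By uniqueness, $\alpha_s\to\alpha$ as $s\downarrow0$. Also
$$0\ge J(g_s,h)-J(g,h)\ge\beta(\alpha_s;g_s,h)-\beta(\alpha_s;g,h).$$
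Dividing by $s$ and letting $s\downarrow0$ gives $\int vg'\le\int vg$.

By goodness, $\int vg>0$. The equality case of Hölder's inequality, and the same argument for $h$, give
$$g=\frac{(v^+)^p}{\|v^+\|_{p+1}^p},\qquad h=\frac{(v^-)^p}{\|v^-\|_{p+1}^p}.\tag{17}$$
The equation $\partial_\alpha\beta=0$ now reads
$$\alpha^{-1/(p+1)}\|v^+\|_{p+1}=(1-\alpha)^{-1/(p+1)}\|v^-\|_{p+1}.\tag{18}$$
Both sides must equal $\|v\|_{p+1}$. Hence $\phi_\alpha=|v|^{p-1}v/\|v\|_{p+1}^p$.

So a positive multiple $u$ of $v$ solves (1), and equality in (15) gives $Q(u)=1/J_p\to2$. By (18), $u^+$ and $u^-$ each carry asymptotically half of the energy. Therefore $u$ is essentially nodal.

*Step 2: minimality and asymptotics.* Take any sequence of essentially nodal solutions with $Q(u)\le1/J_p$. By Theorems 1 and 2, a subsequence has at most two concentration points, and they are simple. Both signs must occur, since $u$ is essentially nodal. This gives all the limits stated in Theorem 3, at two points $x^+\ne x^-$.

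Define $g,h,\alpha$ by (17) and (18), with $u$ in place of $v$. Then $\alpha\to\frac12$, and $\mathcal G\phi_\alpha$ is a positive multiple of $u$. Hence $\partial_\alpha\beta=0$ and $\beta(\alpha;g,h)=1/Q(u)\ge J_p$.

The sequence $(g,h)$ is therefore good, and $\alpha$ is its minimum point. So $J(g,h)=1/Q(u)\ge J_p$, and equality holds.

It follows that, for large $p$, the solution of Step 1 has least energy among essentially nodal solutions. Moreover, every such least energy solution yields a maximizing pair $(g,h)$.

*Step 3: location.* For this pair, $g\rightharpoonup e^{-1/2}\delta_{x^+}$ and $h\rightharpoonup e^{-1/2}\delta_{x^-}$. Outside any fixed ball $B_\delta(x^\pm)$ we have $u^\pm\le\frac12$ for large $p$. So $g$ and $h$ are $O(p2^{-p})$ outside $B_\delta(x^+)$ and $B_\delta(x^-)$ respectively.

Fix $y^+\ne y^-$ in $\Omega$ and take $\delta$ small. Restrict $g$ and $h$ to these balls, and translate them by $y^+-x^+$ and $y^--x^-$. Call the results $\tilde g,\tilde h\in\mathcal C$. The logarithmic part of $G$ is translation invariant, so
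$$\langle\tilde g,\tilde g\rangle-\langle g,g\rangle=\frac\Lambda p\big(H(y^+,y^+)-H(x^+,x^+)+o(1)\big).$$
The analogous formula holds for $h$, and
$$\langle\tilde g,\tilde h\rangle-\langle g,h\rangle=\frac\Lambda p\big(G(y^+,y^-)-G(x^+,x^-)+o(1)\big).$$
The new sequence is good, so its minimum point $\tilde\alpha$ tends to $\frac12$. Therefore
$$0\ge J(\tilde g,\tilde h)-J(g,h)\ge\beta(\tilde\alpha;\tilde g,\tilde h)-\beta(\tilde\alpha;g,h)=\frac\Lambda{4p}\big(\Psi(y^+,y^-)-\Psi(x^+,x^-)+o(1)\big).$$
Hence $(x^+,x^-)$ maximizes $\Psi$. ∎

## 6. Proof of Theorem 4

By Theorems 1 and 2, no other limits below $5$ are possible. Minimizers of $Q$ give the limit $1$, and Theorem 3 gives $2$.

For $k=2,3,4,5$, let $\Gamma_k$ be generated by the rotation through $2\pi/k$ in the first two coordinates and by $O(n-2)$ acting on the others. Since $n-2\ne1$, its finite orbits are the origin and the regular $k$-gons centred at the origin in the first coordinate plane. Let $\Gamma_\infty=O(n)$. Put $L_2=3$, and $L_k=\lambda_k$ for $k=3,4,5,\infty$.

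On the unit sphere of the $\Gamma_k$-invariant subspace of $H_0^m$, define
$$c_p=\inf_A\max_AQ,$$
where $A=-A$ ranges over compact sets of Krasnoselskii genus at least $2$. The embedding $H_0^m\subset L^{p+1}$ is compact, so the Palais–Smale condition holds. The Lusternik–Schnirelmann theorem and the principle of symmetric criticality (see [3, 19]) give an invariant solution with $Q(u_p)=c_p$.

**Lower bound.** Each such $A$ contains a zero $u$ of the odd continuous function $\int|u|^pu$. For this $u$, the function $\phi=|u|^{p-1}u/\|u\|_{p+1}^p$ equals $\phi_{1/2}$ for a pair in $\mathcal C^2$. By (15) and (16), $\liminf c_p\ge2$.

**Upper bound.** For $k\ge3$, take the corresponding tree from the end of Section 4. Let $t,\gamma$ be the labels of its root, and $t_1,\gamma_1$ those of its negative leaf. Let $t_2$ be the $t$-label of its positive leaves, with $t_2=t$ for the tower. For $k=2$, put $t=0$ and $t_1=t_2=1$.

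Write $\varrho(s)=e^{-ps/(2n)}$ and $D_1=B_{\varrho(t_1)}(0)$. For $k<\infty$, let $D_2$ be the union of $k$ balls of radius $\varrho(t_2)$, centred on a $k$-gon orbit of radius $\varrho(t)/2$. For $k=\infty$, let $D_2=\{\varrho(t)/2<|x|<\varrho(t)\}$.

The functions $\psi_i=\mathcal G(\mathbf 1_{D_i}/|D_i|)$ are invariant. Evaluating the logarithmic kernel gives $\psi_i\to T_{ij}$ uniformly on $D_j$, where
$$T=\begin{pmatrix}t_1&t\\ t&t+(t_2-t)/k\end{pmatrix}.$$
This matrix is positive definite. We also have $\frac p\Lambda\int\nabla^m\psi_i\cdot\nabla^m\psi_j\to T_{ij}$ and $|D_j|^{1/(p+1)}\to e^{-t_j/2}$. So, uniformly in $c\in\mathbb R^2\setminus\{0\}$, with $X=Tc$,
$$e\,Q(c_1\psi_1+c_2\psi_2)\le\frac{X\cdot T^{-1}X}{\max_jX_j^2e^{-t_j}}+o(1).$$

The supremum of this fraction is the maximum of $X\cdot T^{-1}X$ on the rectangle $|X_j|\le e^{t_j/2}$. The form is convex and its off-diagonal coefficient is nonpositive. Hence the maximum is attained at $X=(-e^{t_1/2},e^{t_2/2})$.

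For $k=2$ the maximum is $3e$. For $k\ge3$, (T1) shows that $T^{-1}X=(\gamma_1,\gamma-\gamma_1)$, and (T2) then gives $X\cdot T^{-1}X=\gamma^2=e\lambda_k$. The unit circle in the span of $\psi_1,\psi_2$ has genus $2$, so $\limsup c_p\le L_k$.

**Identification.** Apply Theorem 1 along a subsequence. The limiting energy $E$ lies in $[2,L_k]$, and the weighted concentration set is $\Gamma_k$-invariant.

*Case 1: all concentration points are simple.* Their number is $E\le4$. So they form one $k$-gon, possibly together with the origin. Boggio's formula [10] can be written
$$\Lambda G(x,y)=n\int_\sigma^1(1-s)^{m-1}\frac{ds}s,\qquad\sigma=\frac{|x-y|^2}{|x-y|^2+(1-|x|^2)(1-|y|^2)}.$$
It gives $\Lambda H(x,x)=2n\log(1-|x|^2)+\text{const}$.

If all points have the same sign, dilating the configuration decreases $\Phi$ with nonzero derivative. This contradicts criticality. So the origin is present, with sign opposite to that of the polygon, and $E=k+1$. Case 1 is therefore possible only for $k=2,3$.

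For $m=1$ and $k=3$, with a triangle of radius $s$, the same formula gives
$$\Lambda\Phi=12\log(1-s^6)+\text{const}.$$
This has no critical point in $(0,1)$. So Case 1 is also impossible for $m=1$, $k=3$.

*Case 2: some point is not simple.* Then $4\le E<5$. Hence $k\ge3$, and this point is the only concentration point, so it is the origin.

Suppose its tree is a $j$-cluster. Let $\xi$ and $\rho$ be the centre and scale of the root vertex in Section 3. The measures $\rho^nf(\xi+\rho y)\,dy$ converge to a sum of $j$ atoms of one sign and one atom of the other. Moreover $\int_{|x-\xi|>C\rho}|f|\to0$ for some $C$.

Choose $O\in\Gamma_k$ with $O-\mathrm{Id}$ invertible. By invariance, $B_{C\rho}(O\xi)$ must meet $B_{C\rho}(\xi)$, so $|\xi|\le C'\rho$. We may therefore rescale about the origin, and the limit measure is then $\Gamma_k$-invariant.

The single atom of its sign lies at the origin. The other $j$ atoms form a union of nontrivial finite orbits. Hence $k<\infty$ and $k$ divides $j$. Since $3\le j,k\le5$, we get $j=k$.

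For $k\le5$ the tower is excluded, because $\lambda_\infty>L_k$. Thus Case 2 gives the $k$-cluster when $k<\infty$, and the tower when $k=\infty$.

In every case $E=L_k$. This realizes $3$, $4$, $\lambda_4$, $\lambda_5$ and $\lambda_\infty$, and gives the $3$-cluster when $m=1$. ∎
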